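\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[Singularity for long Dehn fillings]{An elementary proof of singularity for random walks on long Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finitely supported random walks on discrete groups of hyperbolic isometries are expected to have singular hitting measures. In 2025, Bogachev, Kosenko and Tiozzo established this for Kleinian lattices converging to a lattice with cusps. We give a short proof of their theorem that uses no entropy, no drift, no Ancona inequalities and no previously known case of singularity. By a stopping time and the Lebesgue density theorem, we show that a non-singular hitting measure forces a bound on the diameter of the quotient.
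\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the distribution of the point at which a random walk on a discrete group of isometries of $\HH^d$ reaches the sphere at infinity. The guiding problem is the singularity conjecture, which for hyperbolic space reads as follows.

\begin{conjecture}[Kaimanovich and Le Prince \cite{KLP11}]\label{conj}
If a finitely supported probability measure generates a non-elementary discrete subgroup of $\Isom(\HH^d)$, then its hitting measure and the Lebesgue measure on $\partial\HH^d$ are mutually singular.
\end{conjecture}

Some restriction on the support is needed, since Furstenberg \cite{Fur71} found infinitely supported walks on lattices with absolutely continuous hitting measures. For non-uniform lattices the conjecture is a theorem. This goes back to Guivarc'h--Le Jan \cite{GLJ93} in dimension two; for all dimensions see Gekhtman--Tiozzo \cite{GT20} and Randecker--Tiozzo \cite{RT21}. Kim--Zimmer \cite{KZ25} treated groups of infinite covolume. Bogachev--Kosenko--Tiozzo \cite{BKT25} had the idea of passing from a cusped lattice to its long Dehn fillings, and so obtained many cocompact examples. In 2026, B\'enard \cite{Ben26} and Kosenko--Tiozzo \cite{KT26} settled the Fuchsian case. Bogachev \cite{Bog26} then settled the case of cocompact Kleinian groups, for measures that generate the group as a semigroup.

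Our purpose is to give an elementary proof of the main theorem of \cite{BKT25}. We recall its terminology. A probability measure is \emph{non-degenerate} if its support generates the group. We only ask for generation as a group, the weaker of the two conventions that appear in \cite{BKT25}. Measures $\mu_n$ on $\Gamma_n$ and $\mu$ on $\Gamma$ are \emph{compatible} if $\mu_n=(\rho_n)_*\mu$, where $\rho_n\colon\Gamma\to\Gamma_n$ are surjective homomorphisms with $\rho_n(g)\to g$ for every $g\in\Gamma$.

\begin{theorem}[{\cite[Theorem 1.2]{BKT25}}]\label{th:Kleinian}
Let $\Gamma_n<\PSL_2(\CC)$ be pairwise non-conjugate torsion-free lattices converging geometrically to a torsion-free lattice $\Gamma$. Let $\mu_n$ and $\mu$ be compatible, non-degenerate, finitely supported probability measures on these groups. Then there is $N$ such that, for every $n>N$, the hitting measure of $\mu_n$ is singular with respect to the Lebesgue measure on $\Sp^2$.
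\end{theorem}

We know of two earlier routes to this statement. The proof in \cite{BKT25} shows that the strict inequality between entropy and twice the drift passes from $\Gamma$ to $\Gamma_n$. It needs the continuity of Lyapunov exponents \cite{BNV17}, as well as the entropy criterion and the cusped case from \cite{GT20}, which rest on Ancona inequalities for relatively hyperbolic groups. The route through \cite{Bog26} gives more, since it applies to every cocompact lattice. It uses the Kahn--Markovic surface subgroups, Ancona inequalities, the Na\"im current and von Neumann dimension.

We replace these tools by the following estimate, which we prove from first principles. We work in the ball model, with origin $o$, hyperbolic distance $\dist$ and Euclidean norm $|\cdot|$.

\begin{theorem}\label{th:diameter}
For all $d\ge2$ and $L\ge1$ there is $D=D(d,L)$ with the following property. Let $\mu$ be a non-degenerate probability measure on an infinite discrete group $\Gamma<\Isom(\HH^d)$, and assume that
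\begin{enumerate}
\item[(a)] at most $L$ elements $g\in\Gamma$ satisfy $\dist(o,go)\le1$;
\item[(b)] $\dist(o,so)\le L$ for every $s\in\supp\mu$;
\item[(c)] for every $\xi\in\Sp^{d-1}$ there is $s\in\Gamma$ with $\mu(s)\ge1/L$ and $|s\xi-\xi|\ge1/L$.
\end{enumerate}
If some $\mu$-stationary probability measure on $\Sp^{d-1}$ is not singular with respect to the Lebesgue measure, then every point of $\HH^d$ is within distance $D$ of $\Gamma o$.
\end{theorem}

In Theorem~\ref{th:Kleinian}, a single $L$ serves for all large $n$, while the diameters of the quotients tend to infinity. So the theorem follows quickly. The same argument allows torsion and reflections, and works for surfaces.

\begin{theorem}\label{th:deform}
Let $d\in\{2,3\}$, and let $\mu$ be a non-degenerate finitely supported probability measure on a non-uniform lattice $\Gamma<\Isom(\HH^d)$. Let $\rho_n\colon\Gamma\to\Isom(\HH^d)$ be homomorphisms with discrete images such that $\rho_n(g)\to g$ for every $g\in\Gamma$. Then the hitting measure of $(\rho_n)_*\mu$ is singular for all large $n$.
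\end{theorem}

This covers the singularity assertions for orbifolds, reflection groups and Fuchsian groups in \cite[Theorems 1.3--1.5]{BKT25}.

The idea behind Theorem~\ref{th:diameter} is to stop the walk at Euclidean distance about $\eps$ from the sphere. This writes a stationary density $f$ as an average of its translates. Discreteness forces each term of the average to be a bump of bounded height and of width about $\eps$, centered at an orbit point. Hence $f(\xi)\ge1$ is possible only if, at every scale $\eps$, some orbit point of that scale lies within $O(\eps)$ of $\xi$. In other words, the ray to $\xi$ stays near the orbit. Near a density point of $\{f\ge1\}$, such rays leave no room for a point far from the orbit.

For a fixed cocompact lattice, bounds like those of Proposition~\ref{prop:bounded} and Corollary~\ref{cor:weights} are known consequences of Ancona inequalities; see Blach\`ere--Ha\"issinsky--Mathieu \cite{BHM11} and \cite{GT20}. Here they are obtained directly and with uniform constants. Their closest elementary relatives are the results of Lau--Ngai--Rao \cite{LNR01} on the density and the weights of an absolutely continuous self-similar measure under the weak separation condition. Magnifying at a density point is a classical device in the theory of Kleinian groups, and the arguments by which we verify (a) are also standard.

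\section{Preliminaries}\label{sec:prelim}

\subsection{The ball model}
Put $m=d-1$, and let $\lambda$ be the Lebesgue probability measure on $\Sp=\Sp^{d-1}$. For $x\in\R^d$ write $B(x,r)=\{\eta\in\Sp:|\eta-x|\le r\}$. When $x\in\Sp$ and $0<r\le2$ we call this set a \emph{cap}; its measure is comparable to $r^m$.

For $x\in\HH^d$ put $t(x)=1-|x|^2$, so that $1-|x|\le t(x)$. We have
\begin{equation}\label{eq:dist}
\sinh\frac{\dist(x,y)}2=\frac{|x-y|}{\sqrt{t(x)t(y)}}.
\end{equation}
In particular $t(x)=\cosh^{-2}(\dist(o,x)/2)$, and $\log t$ is $1$-Lipschitz on $\HH^d$. An isometry $g$ acts conformally on $\Sp$, with Jacobian $|g'|^m$, and for $\xi\in\Sp$
\begin{equation}\label{eq:mobius}
|g'(\xi)|=\frac{t(go)}{|\xi-g^{-1}o|^2}\le e^{\dist(o,go)},
\qquad
|g\xi-go|=\frac{t(go)}{|\xi-g^{-1}o|}.
\end{equation}
See \cite[Chapter 1]{Nic89}. The last formula is the identity $|gx-gy|^2=|g'(x)||g'(y)||x-y|^2$ for $x=\xi$ and $y=o$.

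\subsection{Convergence and rigidity}
Groups $\Gamma_n$ converge \emph{geometrically} to $\Gamma$ if each element of $\Gamma$ is the limit of a sequence $g_n\in\Gamma_n$, and each accumulation point of a sequence $g_n\in\Gamma_n$ belongs to $\Gamma$.

Weil's local rigidity theorem \cite{Weil} says that if $\Gamma<\PSL_2(\CC)$ is a cocompact lattice, then every homomorphism $\Gamma\to\PSL_2(\CC)$ sufficiently close to the inclusion is conjugate to it. We use it only to turn the hypothesis ``pairwise non-conjugate'' into ``$\Gamma$ is not cocompact''. Mostow rigidity plays this role in \cite{BKT25}.

\subsection{Random walks}
The walk driven by $\mu$ is $w_k=s_1\cdots s_k$, where $w_0=e$ and the $s_i$ are independent with law $\mu$. If $\supp\mu$ generates a non-elementary discrete group, then $w_ko$ converges almost surely to a point of $\Sp$ (see \cite{MT18}), whose law $\nu$ is the \emph{hitting measure}. Conditioning on the first step shows that $\nu$ is \emph{stationary}:
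\[
\nu=\sum_s\mu(s)\,s\nu,\qquad\text{where } (g\nu)(A)=\nu(g^{-1}A).
\]
We use no other property of the hitting measure.

\section{Auxiliary results}\label{sec:aux}

Throughout this section, $\Gamma$ and $\mu$ are as in Theorem~\ref{th:diameter}, and $\nu=f\lambda$ is an absolutely continuous stationary probability measure. We write $X\lesssim Y$ if $X\le CY$ for a constant $C$ that depends \emph{only on $d$ and $L$}.

\subsection{Stopping near the sphere}
For $0<\eps<1$ consider the finite set
\[
\Sigma_\eps=\{g\in\Gamma: e^{-L}\eps\le t(go)\le\eps\}.
\]

\begin{lemma}\label{lem:stop}
There is a probability measure $p_\eps$ on $\Sigma_\eps$ such that
\begin{equation}\label{eq:stop}
\nu=\sum_{g\in\Sigma_\eps}p_\eps(g)\,g\nu .
\end{equation}
Moreover, for all $\xi\in\Sp$ and $r\ge\eps$,
\begin{equation}\label{eq:count}
\#\{g\in\Sigma_\eps:|go-\xi|\le r\}\lesssim(r/\eps)^m .
\end{equation}
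\end{lemma}

\begin{proof}
Let $\tau$ be the first time at which $w_ko$ leaves the hyperbolic ball $\{t>\eps\}$. The semigroup generated by $\supp\mu$ is infinite, since otherwise it would be a group and so equal to $\Gamma$. Some word in $\supp\mu$ therefore moves $o$ by more than the diameter of this ball. Almost surely that word occurs as a block of consecutive steps, so $\tau<\infty$. By (b) and the Lipschitz property of $\log t$, we have $w_\tau\in\Sigma_\eps$. Let $p_\eps$ be the law of $w_\tau$. For each Borel set $A$, stationarity makes $(w_k\nu)(A)$ a bounded martingale, and optional stopping gives \eqref{eq:stop}.

The points $go$ counted in \eqref{eq:count} lie within Euclidean distance $\eps$ of $\Sp$ and $r$ of $\xi$. This region is covered by $\lesssim(r/\eps)^m$ sets of Euclidean diameter at most $e^{-L}\eps/2$. If $g,h\in\Sigma_\eps$ and $go,ho$ lie in the same set, then $\dist(go,ho)\le1$ by \eqref{eq:dist}. By (a), each set accounts for at most $L$ elements.
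\end{proof}

\subsection{Inequalities for the density and the weights}

\begin{proposition}\label{prop:bounded}
We have $f\lesssim1$ almost everywhere.
\end{proposition}

\begin{proof}
Fix $\xi\in\Sp$ and take $s$ as in (c). Let $A$ be a cap centered at $\xi$, so small that the Euclidean distance between $A$ and $sA$ is at least $1/(2L)$. By the Lebesgue differentiation theorem, it suffices to prove that $\nu(A)\lesssim\lambda(A)$. We do so by scattering small copies of $A$ over the sphere.

For each $g\in\Gamma$, choose $A_g\in\{A,sA\}$ at Euclidean distance at least $1/(4L)$ from $g^{-1}o$, and put
\[
U_\eps=\bigcup_{g\in\Sigma_\eps}gA_g .
\]
Stationarity gives $\nu(sA)\ge\mu(s)\nu(A)\ge\nu(A)/L$. So \eqref{eq:stop} yields
\begin{equation}\label{eq:lower}
\nu(U_\eps)\ge\sum_{g\in\Sigma_\eps}p_\eps(g)\,\nu(A_g)\ge\nu(A)/L .
\end{equation}
On the other hand, \eqref{eq:mobius} and (b) show that for $g\in\Sigma_\eps$
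\[
gA_g\subset B(go,4L\eps),\qquad
\lambda(gA_g)\lesssim\eps^m\lambda(A_g)\lesssim\eps^m\lambda(A).
\]
If $gA_g$ meets a cap $B$ of radius $r\ge\eps$, then $go$ is within $5Lr$ of the center of $B$. Hence \eqref{eq:count} gives
\begin{equation}\label{eq:upper}
\lambda(U_\eps\cap B)\lesssim(r/\eps)^m\,\eps^m\lambda(A)\lesssim\lambda(A)\lambda(B).
\end{equation}

Choose $\eps_k\to0$ so that the indicator functions of $U_{\eps_k}$ converge weak-$*$ in $L^\infty(\lambda)$ to a function $u$. By \eqref{eq:upper}, the average of $u$ over every cap is $\lesssim\lambda(A)$, so $u\lesssim\lambda(A)$ almost everywhere. Since $f\ge0$ and $\int f\,d\lambda=1$, we conclude from \eqref{eq:lower} that
\[
\nu(A)/L\le\lim_{k\to\infty}\int_{U_{\eps_k}}f\,d\lambda=\int uf\,d\lambda\lesssim\lambda(A).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:weights}
We have $p_\eps(g)\lesssim\eps^m$ for every $g\in\Sigma_\eps$.
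\end{corollary}

\begin{proof}
By Proposition~\ref{prop:bounded} there is $\kappa=\kappa(d,L)>0$ such that $\nu(B(x,\kappa))\le1/2$ for all $x\in\R^d$. Put $V=\Sp\setminus B(g^{-1}o,\kappa)$. Then \eqref{eq:stop}, Proposition~\ref{prop:bounded} and \eqref{eq:mobius} give
\[
\tfrac12\,p_\eps(g)\le p_\eps(g)\,\nu(V)\le\nu(gV)\lesssim\lambda(gV)\le(\eps/\kappa^2)^m.\qedhere
\]
\end{proof}

\subsection{Rays that stay near the orbit}

\begin{proposition}\label{prop:rays}
There are a constant $D=D(d,L)$ and a set $E\subset\Sp$ with $\lambda(E)>0$ such that, for every $\xi\in E$, each point of the ray $[o,\xi)$ is within hyperbolic distance $D$ of $\Gamma o$.
\end{proposition}

\begin{proof}
Take densities in \eqref{eq:stop}, and apply Proposition~\ref{prop:bounded} and Corollary~\ref{cor:weights}. For almost every $\xi$ we obtain, for all rational $\eps\in(0,1)$,
\begin{equation}\label{eq:bumps}
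f(\xi)=\sum_{g\in\Sigma_\eps}p_\eps(g)\,f(g^{-1}\xi)\left(\frac{t(go)}{|\xi-go|^2}\right)^{m}
\lesssim\sum_{g\in\Sigma_\eps}\left(\frac{\eps}{|\xi-go|}\right)^{2m}.
\end{equation}
Let $E$ be the set of such $\xi$ with $f(\xi)\ge1$. It has positive measure because $f$ has mean $1$.

Fix $\xi\in E$ and a rational $\eps\in(0,1)$. Let $h\in\Sigma_\eps$ minimize $r=|\xi-ho|$. If $r\ge\eps$, group the terms of \eqref{eq:bumps} according to $2^jr\le|\xi-go|<2^{j+1}r$ and use \eqref{eq:count}:
\[
1\le f(\xi)\lesssim\sum_{j\ge0}\left(\frac{2^{j+1}r}{\eps}\right)^{m}\left(\frac{\eps}{2^jr}\right)^{2m}
\lesssim\left(\frac\eps r\right)^{m}.
\]
Thus $r\lesssim\eps$ in every case. The point $x=\sqrt{1-\eps}\,\xi$ satisfies $t(x)=\eps$ and $|x-ho|\le\eps+r\lesssim\eps$. As $t(ho)\ge e^{-L}\eps$, formula \eqref{eq:dist} bounds $\dist(x,ho)$ by a constant $D(d,L)$. Finally, the points $x$ with rational $\eps$ are dense in $[o,\xi)$.
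\end{proof}

\section{Proof of main theorems}

\subsection{The diameter bound and proof of Theorem~\ref{th:diameter}}
Convolution by $\mu$ preserves both absolute continuity and singularity. By uniqueness of the Lebesgue decomposition, the absolutely continuous part of a stationary measure is therefore stationary. By hypothesis this part is non-zero, and after normalizing it we are in the setting of Section~\ref{sec:aux}. Take $D$ and $E$ from Proposition~\ref{prop:rays}, and let $\xi\in E$ be a density point of $E$.

Let $y\in\HH^d$; in this proof the constants in $O(\cdot)$ may depend on $y$. Choose points $x_k\to\xi$ on the ray $[o,\xi)$ and elements $g_k\in\Gamma$ with $\dist(x_k,g_ko)\le D$. Put $t_k=t(x_k)$ and $y_k=g_ky$. Then $\dist(x_k,y_k)\le D+\dist(o,y)$. It follows that $t(y_k)$ is comparable to $t_k$ and, by \eqref{eq:dist}, that $|y_k-x_k|=O(t_k)$. Thus the directions $\eta_k=y_k/|y_k|$, defined for large $k$, satisfy $|\eta_k-\xi|=O(t_k)$.

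For each fixed $c>0$, the cap $B(\eta_k,ct_k)$ fills a definite proportion of a cap of radius $O(t_k)$ centered at $\xi$. Since $\xi$ is a density point and $t_k\to0$, it meets $E$ for all large $k$. So there are $\xi_k\in E$ with $|\xi_k-\eta_k|/t_k\to0$. The point $z_k=|y_k|\,\xi_k$ lies on $[o,\xi_k)$, and $\dist(y_k,z_k)\to0$ by \eqref{eq:dist}. Therefore
\[
\dist(y,\Gamma o)=\dist(y_k,\Gamma o)\le\dist(y_k,z_k)+D\longrightarrow D,
\]
which proves the theorem. \qed

\subsection{Kleinian groups and proof of Theorem~\ref{th:Kleinian}}\label{sec:Kleinian}
We first check that $(\Gamma_n,\mu_n)$ satisfies (a)--(c) for all large $n$, with $L$ independent of $n$.

For each of the finitely many $s\in\supp\mu$, we have $\mu_n(\rho_n(s))\ge\mu(s)$ and $\rho_n(s)\to s$, uniformly on the closed ball. This gives (b). It also gives (c): a lattice fixes no point of $\Sp$, so the continuous function $\xi\mapsto\max_{s\in\supp\mu}|s\xi-\xi|$ has a positive minimum.

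For (a), a comparison of volumes shows that it is enough to bound $\dist(o,go)$ away from zero for $g\in\Gamma_n\setminus\{e\}$. Suppose instead that $\dist(o,g_no)\to0$ along a subsequence, with $g_n\in\Gamma_n\setminus\{e\}$. Since $\Gamma_n$ is discrete and torsion-free, the sequence $(g_n^ko)_{k\ge0}$ is unbounded, and its steps have length $\dist(o,g_no)$. So for any $r>0$ there are $k_n$ with $\dist(o,g_n^{k_n}o)\to r$. An accumulation point of the $g_n^{k_n}$ is an element of $\Gamma$ that moves $o$ by exactly $r$. As $r$ is arbitrary and $\Gamma$ is countable, this is impossible.

Now let $D=D(3,L)$. The lattice $\Gamma$ is not cocompact, since otherwise local rigidity would make $\Gamma_n=\rho_n(\Gamma)$ conjugate to $\Gamma$ for all large $n$. Choose $y$ with $\dist(y,\Gamma o)>D$. Then $\dist(y,\Gamma_no)>D$ for all large $n$, because elements $g_n\in\Gamma_n$ with $\dist(y,g_no)\le D$ would accumulate at an element of $\Gamma$ with the same property. By Theorem~\ref{th:diameter}, the hitting measure of $\mu_n$ is singular for all large $n$. \qed

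\subsection{Orbifolds, Fuchsian groups and proof of Theorem~\ref{th:deform}}
Put $\Gamma_n=\rho_n(\Gamma)$. Choose orientation-preserving loxodromic elements $\gamma_1,\gamma_2\in\Gamma$ without a common fixed point. For large $n$ the $\rho_n(\gamma_i)$ are loxodromic, and their fixed points converge to those of the $\gamma_i$. In particular $\Gamma_n$ is non-elementary. Conditions (b) and (c) hold uniformly, as in Section~\ref{sec:Kleinian}.

Suppose that (a) does not hold uniformly. The set of isometries with $\dist(o,go)\le1$ is compact, so along a subsequence there are $g_n\in\Gamma_n\setminus\{e\}$ with $g_n\to e$. Eventually they preserve orientation, and we view them in $\PSL_2(\CC)$. J{\o}rgensen's inequality \cite{Jor76} states that $|\tr^2g-4|+|\tr[g,h]-2|\ge1$ whenever $\langle g,h\rangle$ is discrete and non-elementary. Hence, for large $n$, the discrete group $\langle g_n,\rho_n(\gamma_i)\rangle$ is elementary, and so it preserves the pair of fixed points of $\rho_n(\gamma_i)$ \cite[Section 5.1]{Bea83}. Being close to $e$, the element $g_n$ cannot swap either pair. It therefore fixes four points and is trivial, a contradiction.

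Let $D=D(d,L)$. By (a) there is an integer $K$, independent of $n$, such that at most $K$ elements of $\Gamma_n$ move $o$ by at most $2D+1$. If the hitting measure of $(\rho_n)_*\mu$ is not singular, then Theorem~\ref{th:diameter} lets us bring any $y\in\HH^d$ within $D$ of $o$ by an element of $\Gamma_n$. So at most $K$ elements of $\Gamma_n$ move $y$ by at most $1$. However, $\Gamma$ contains a parabolic element $\gamma$, and there is a point $y$ with $\dist(y,\gamma^jy)<1$ for $0\le j\le K$. For all large $n$, the $K+1$ elements $\rho_n(\gamma^j)$ are distinct and move $y$ by less than $1$. The hitting measure is singular for these $n$. \qed

\section{Examples}

\subsection{Groups that are not cocompact}
A non-degenerate finitely supported measure on a non-elementary discrete group satisfies (a)--(c) for some $L$. So Theorem~\ref{th:diameter} proves Conjecture~\ref{conj}, in every dimension, for all groups that are not cocompact. In particular the cusped case \cite{GT20,RT21}, which is the starting point of \cite{BKT25}, comes out here as a consequence.

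\subsection{Walks with unbounded steps}
Furstenberg's measures \cite{Fur71} on a non-uniform lattice satisfy (a) and (c) and have absolutely continuous hitting measures, although the quotient has infinite diameter. Thus (b) cannot be omitted.

\section{Concluding remarks and further questions}

Theorem~\ref{th:diameter} says nothing about a cocompact lattice whose quotient has diameter small compared with $D(d,L)$. It therefore does not recover the results of \cite{Ben26,KT26,Bog26}. The estimates of Section~\ref{sec:aux} do apply to such a lattice, which suggests the following.

\medskip
\noindent\textbf{Question.} Can the decomposition \eqref{eq:bumps} be used to rule out an absolutely continuous stationary measure for every cocompact lattice in $\Isom(\HH^d)$?

\end{document}
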